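# The memory of a Gaussian queue: a proof of the Mandjes–Norros–Glynn conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the stationary workload of a queue with Gaussian input. Mandjes, Norros and Glynn conjectured in 2009 that $\operatorname{Cov}(Q(0),Q(t))\sim\gamma t^{2H-2}$ when the input is fractional Brownian motion. We prove this and identify $\gamma$, which is positive for $H>1/2$ and negative for $H<1/2$. For general Gaussian input, we show that the queue inherits the decay of the input correlation up to an explicit exponential rate, beyond which inheritance fails. For fractional input we also expand the joint law of two distant pieces of $Q$ in total variation, find the limit laws and an almost sure expansion of time averages, and show that overflows of level $u$ decouple on the time scale $u^2$.

## 1. Introduction and results

Let $X$ be a centered Gaussian process on $\mathbb R$ with stationary increments, continuous paths and $X(0)=0$. We assume throughout that $v(t)=\operatorname{Var}X(t)$ satisfies $0<v(t)\le C(1+t)^{2\alpha}$ for $t>0$, with some $\alpha\in(0,1)$. For a service rate $c>0$, put
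$$Z(t)=X(t)-ct,\qquad Q(t)=\sup_{s\ge0}\,\bigl(Z(t)-Z(t-s)\bigr).$$
The supremum is attained at an a.s. unique point $s=\tau(t)$, the age of the current busy period. Inside expectations we write $Q,\tau$ for $Q(0),\tau(0)$.

We assume that $v$ is $C^2$ on a half-line $[t_0,\infty)$, and put $r=v''/2$. This is the covariance of the input rate. For fractional Brownian motion (fBm), $v(t)=|t|^{2H}$ and
$$r(t)=H(2H-1)\,t^{-\beta},\qquad \beta:=2-2H.$$

### Previous work

The extremes of $Q$ are well understood [12, 21]. In particular, Kosiński and Liu [14], extending [7], proved an integral test and an Erdős–Révész law for high crossings of $Q$. Their proofs bound the dependence between distant high crossings and show that it is negligible for those questions.

The actual size of the dependence in $Q$ has remained open. The covariance is known for Brownian input [1]. For fBm, the best previous results known to me are the following.

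- Es-Saghouani and Mandjes [10] showed that a large-deviations substitute for the correlation, in a many-sources limit, behaves like the correlation of the input.
- Dębicki, Es-Saghouani and Mandjes [5] found logarithmic asymptotics of joint overflow probabilities. Dębicki, Hashorva and Liu [6] found exact asymptotics at level $u$ for short lags, of order $u^{(2H-1)/H}$.
- Mandjes, Norros and Glynn [15] proved that a queue started empty approaches equilibrium at a stretched exponential rate.

The last authors called the correlation asymptotics "an important open problem". They conjectured [15, Conjecture 7.1] that $t^{2-2H}\operatorname{Cov}(Q(0),Q(t))$ converges to a constant in $(0,\infty)$. The correlation structure of $Q$ is also the first of the three open problems listed by Dębicki and Mandjes [8].

### The covariance

**Theorem 1.** Let $f,g\in C^1[0,\infty)$ have polynomially bounded derivatives, and put $C_{f,g}(t)=\operatorname{Cov}(f(Q(0)),g(Q(t)))$.

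(a) If $|r|$ is regularly varying with negative index, then
$$\lim_{t\to\infty}\frac{C_{f,g}(t)}{r(t)}=E[\tau f'(Q)]\,E[\tau g'(Q)].$$

In (b) and (c), suppose that $v(t)/t\to v_\infty\in(0,\infty)$, and put $\vartheta=c^2/(2v_\infty)$.

(b) If $r$ is eventually nonzero and $r(t+s)/r(t)\to e^{-\lambda s}$ for every $s$, where $0\le\lambda<\vartheta$, then
$$\lim_{t\to\infty}\frac{C_{f,g}(t)}{r(t)}=E\Big[f'(Q)\int_0^\tau e^{-\lambda s}ds\Big]\,E\Big[g'(Q)\int_0^\tau e^{\lambda s}ds\Big].$$

(c) If $v$ is convex and $r(t)=O(e^{-\nu t})$ for every $\nu<\vartheta$, then
$$\lim_{t\to\infty}t^{-1}\log\operatorname{Cov}(Q(0),Q(t))=-\vartheta.$$

By the monotone density theorem, (a) covers every input of [14] with $\alpha_\infty\ne1/2$. For integrated Ornstein–Uhlenbeck input, $r(t)=e^{-t}$, parts (b) and (c) give a phase transition. The covariance is of order $e^{-t}$ if $c>2$, and equals $e^{-c^2t/4+o(t)}$ if $c\le2$.

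**Corollary 1.** For fBm input with $H\neq1/2$,
$$\boxed{\ \lim_{t\to\infty}t^{2-2H}\operatorname{Cov}(Q(0),Q(t))=\frac{H^3(2H-1)}{(1-H)^2}\,\frac{(EQ)^2}{c^2}.\ }$$

Thus the conjecture holds for every $H>1/2$. For $H<1/2$ the conjectured exponent is correct, but the constant is negative.

### The full dependence structure for fractional input

In Theorems 2–4, $X$ is fBm with $H\ne1/2$. Let $P_c$ be the law of $Z$ on path space, and write $P,E$ for $P_c,E_c$ at the given service rate. Put $\theta_tZ=Z(t+\cdot)-Z(t)$ and $\mathcal F_L=\sigma(Z(s):|s|\le L)$.

Call a measurable function $F$ of $Z$ an *observable* if there are $\mathcal F_L$-measurable functions $F_L$, with $F_0=0$, such that for every $N$
$$\sup_{c/2\le c'\le 2c}\|F-F_L\|_{L^2(P_{c'})}\le C_N(1+L)^{-N},\qquad L=0,1,2,\dots$$
Lemma 4 shows that every measurable, polynomially bounded function of $Q|_{[0,w]}$ is an observable. It also shows that every observable has well-defined *responses* to a change of service rate,
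$$\chi_k(F)=(-\partial_c)^kE_cF,\qquad k\ge0.$$

**Theorem 2 (joint law).** Let $n=\lceil1/\beta\rceil$.

(a) For observables $F$ and $G$,
$$\operatorname{Cov}(F,G\circ\theta_t)=\sum_{k=1}^n\frac{r(t)^k}{k!}\chi_k(F)\chi_k(G)+O(t^{2H-3}).$$

(b) Fix $w\ge0$. Then $\mu_k(B)=\chi_k(\mathbf 1\{Q|_{[0,w]}\in B\})$ defines a finite signed measure, and
$$\Big\|\operatorname{Law}\big(Q|_{[0,w]},\,Q(t+\cdot)|_{[0,w]}\big)-\sum_{k=0}^n\frac{r(t)^k}{k!}\,\mu_k\otimes\mu_k\Big\|_{TV}=O(t^{2H-3}).$$

(c) $Q(0)$ has a smooth positive density $p$ on $(0,\infty)$, and for $x,y>0$,
$$P(Q(0)>x,Q(t)>y)-P(Q>x)P(Q>y)\sim\frac{H^3(2H-1)}{(1-H)^2c^2}\,xp(x)\,yp(y)\;t^{2H-2}.$$

For the next result, let $\mathrm{He}_k$ be the monic Hermite polynomials, and put
$$\xi_j=X(j+1)-X(j),\qquad V_k(T)=\sum_{0\le j<\lfloor T\rfloor}\mathrm{He}_k(\xi_j).$$

**Theorem 3 (time averages).** Let $d=\lfloor1/\beta\rfloor$. For every observable $F$,
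$$\int_0^T(F\circ\theta_t-EF)\,dt=\sum_{k=1}^d\frac{\chi_k(F)}{k!}V_k(T)+\mathcal E(T),$$
where $\mathcal E(T)=O(T^{1/2}\log^2T)$ almost surely. Moreover, the finite-dimensional distributions of $T^{-1/2}\mathcal E(T\,\cdot)$ converge to those of $\sigma_FB$, where $B$ is standard Brownian motion and $\sigma_F\ge0$.

The limits of the sums $V_k$ are classical [3, 9, 20]. Let $m$ be the least $k\ge1$ with $\chi_k(F)\ne0$. Theorem 3 then gives the following finite-dimensional limits for the integral.

| Case | Normalization | Limit |
|---|---|---|
| $m\beta<1$ | $T^{1-m\beta/2}$ | a nonzero multiple of the Hermite process of order $m$ |
| $m\beta=1$ | $\sqrt{T\log T}$ | a nonzero multiple of $B$ |
| $m\beta>1$ | $\sqrt T$ | $\sigma_FB$ |

Every value of $m$ occurs, already for bounded functions of $Q(0)$; see the end of Section 4.

**Corollary 2.** If $H>1/2$, then almost surely
$$\limsup_{T\to\infty}\frac{\int_0^T(Q(t)-EQ)\,dt}{T^H\sqrt{2\log\log T}}=\frac{H\,EQ}{(1-H)c}.$$
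If $H<1/2$, then $T^{-1/2}\int_0^T(Q(t)-EQ)\,dt$ has a nondegenerate normal limit.

Finally, we return to high crossings. Let $A_u=\{\sup_{0\le s\le w_u}Q(s)>u\}$, where $0\le w_u\le u$. The choice $w_u=u$ gives the events in the integral test of [14].

**Theorem 4 (overflows).** Put $\ell=c^{2H-1}H^{1-2H}(1-H)^{2H-2}$. For every $\varepsilon>0$, as $u\to\infty$ and uniformly in $t\ge\varepsilon u^2$,
$$\log\frac{P(A_u\cap\theta_t^{-1}A_u)}{P(A_u)^2}\sim H(2H-1)\,\ell^2\Big(\frac{u^2}{t}\Big)^{2-2H}.$$

So the ratio tends to one if $t/u^2\to\infty$, and does not if $t\asymp u^2$. This time scale is the same for every $H\ne1/2$.

**Methods.** Theorem 1 uses Gaussian interpolation to express a covariance of maxima through the maximizers, a device familiar from Chatterjee's work [4]. Theorems 2–4 rest on the fact that two distant windows of fBm interact, to leading order, through a rank-one operator, whose direction is a change of drift. The index $m$ is analogous to the power rank of Ho and Hsing [11].

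Constants $C$ may change from line to line.

## 2. Proof of Theorem 1

Put $Y(s)=X(0)-X(-s)$ and $\bar\tau=\sup\{s\ge0:Y(s)\ge cs\}$.

**Lemma 1.** The maximizer $\tau$ exists, is a.s. unique, and satisfies $\tau\le\bar\tau$. All moments of $Q$ are finite, and for some $\kappa>0$,
$$P(\bar\tau>L)\le Ce^{-\kappa L^{2-2\alpha}}.\tag{1}$$
If $v(t)/t\to v_\infty\in(0,\infty)$, then $Ee^{\nu\bar\tau}<\infty$ for every $\nu<\vartheta$, and $P(\tau>t)\ge e^{-\vartheta t-o(t)}$.

*Proof.* By stationarity of increments, $E\sup_{[j,j+1]}Y=m_0<\infty$ does not depend on $j$. For large $L$, the Borell–TIS inequality gives
$$P(\bar\tau>L)\le\sum_{j\ge\lfloor L\rfloor}\exp\Big(-\frac{(cj-m_0)^2}{2\max_{[j,j+1]}v}\Big).$$
This proves (1), the exponential moments, and the existence of a maximizer in $[0,\bar\tau]$. A continuous Gaussian process on $[0,\infty)$ whose increments all have positive variance a.s. has at most one maximizer [13, Lemma 2.6]. The moments of $Q$ are finite by (1), Cauchy–Schwarz and the bound
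$$Q\le\sum_{j\ge0}\mathbf 1\{\bar\tau\ge j\}\sup_{s\in[j,j+1]}|Y(s)-Y(j)|.$$

Applying (1) to $\pm X$ and every $c>0$ shows that $Y(s)/s\to0$ a.s. For the lower bound, let $T=(1+\varepsilon)t$ and $\eta=(c+\varepsilon)/v_\infty$. Tilt the measure by $\exp(\eta Y(T)-\eta^2v(T)/2)$. This adds to $Y(s)$ the mean
$$\tfrac\eta2\,[v(s)+v(T)-v(T-s)]=(c+\varepsilon)s+o(T),$$
uniformly on $[0,T]$. With tilted probability tending to one, therefore, $|Y(s)-(c+\varepsilon)s|\le\varepsilon^2t/3$ on $[0,T]$.

On this event $Y(T)-cT>\max_{s\le t}(Y(s)-cs)$, so $\tau>t$. On the same event the tilting density is at most $e^{(\vartheta+O(\varepsilon))t}$. Let $\varepsilon\downarrow0$. ∎

Since $\bar\tau$ and $Q$ decrease in $c$, the bound (1) and the moment bounds can be taken uniform over service rates $c'\ge c/2$. We also record that
$$\sup_{[j,j+1]}Q\le Q(j)+2\sup_{s\in[j,j+1]}|X(s)-X(j)|.\tag{2}$$

For $a,b\ge0$, define
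$$\begin{aligned}R_t(a,b)&=\operatorname{Cov}\big(X(0)-X(-a),\,X(t)-X(t-b)\big)\\&=\tfrac12[v(t+a)-v(t)-v(t+a-b)+v(t-b)].\end{aligned}$$
By Cauchy–Schwarz and direct integration,
$$|R_t(a,b)|\le C(1+a)(1+b),\tag{3}$$
$$R_t(a,b)=\int_0^a\!\!\int_0^b r(t+x-y)\,dy\,dx\qquad\text{if }b\le t-t_0.\tag{4}$$

Let $X'$ be an independent copy of $X$. Let $Q^\rho,\tau^\rho$ be defined from the input $X^\rho=\rho X+\sqrt{1-\rho^2}X'$.

**Lemma 2.** For every $t$,
$$C_{f,g}(t)=\int_0^1E\big[f'(Q(0))\,g'(Q^\rho(t))\,R_t(\tau(0),\tau^\rho(t))\big]\,d\rho.\tag{5}$$

*Proof.* Let $N,N'$ be independent standard normal vectors. For locally Lipschitz $\Phi,\Psi$ with polynomially bounded gradients, the Gaussian covariance identity (see [4]) states that
$$\operatorname{Cov}(\Phi(N),\Psi(N))=\int_0^1E\big\langle\nabla\Phi(N),\nabla\Psi(\rho N+\sqrt{1-\rho^2}N')\big\rangle\,d\rho.$$

Restrict the suprema defining $Q(0)$ and $Q(t)$ to $s\in2^{-j}\mathbb Z\cap[0,j]$. Each becomes a maximum of finitely many distinct affine functions of one standard normal vector. Its gradient is a.s. the gradient of the maximizing function. The identity therefore gives (5) for the discretized maxima and maximizers.

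As $j\to\infty$, the maxima increase to the continuous ones. The maximizers are bounded by the corresponding $\bar\tau$, and they converge by uniqueness. Lemma 1 and (3) allow dominated convergence. ∎

**Proof of (a) and (b).** Put $\lambda=0$ in case (a). In case (b), the function $x\mapsto|r(\log x)|$ is regularly varying. The uniform convergence theorem [2, Theorem 1.5.2] shows in both cases that $r(t+s)/r(t)\to e^{-\lambda s}$ locally uniformly. By (4), locally uniformly in $(a,b)$,
$$\frac{R_t(a,b)}{r(t)}\longrightarrow\int_0^ae^{-\lambda x}dx\int_0^be^{\lambda y}dy.\tag{6}$$

Also $r(t)\to0$. In case (b), this holds because $v'$ is eventually monotone and hence converges to $v_\infty$, so that $\int_t^{t+1}r\to0$.

*Asymptotic independence.* Fix $\rho$ and $L$. The processes $X(0)-X(-s)$ and $X^\rho(t)-X^\rho(t-s)$, $0\le s\le L$, are jointly Gaussian and have fixed marginal laws. Their cross-covariance $\rho R_t$ tends to zero. Hence they converge weakly in $C[0,L]^2$ to an independent pair.

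After subtracting the drift, the maximum and maximizer over $[0,L]$ are continuous at every path with a unique maximizer. They equal $Q$ and $\tau$ outside an event of probability $P(\tau>L)$. Letting $L\to\infty$, we see that $(Q(0),\tau(0))$ and $(Q^\rho(t),\tau^\rho(t))$ converge jointly to two independent copies of $(Q,\tau)$.

*Uniform integrability.* Potter's bounds [2, Theorem 1.5.6] give $t_1\ge t_0$ such that $|r(t')/r(t)|\le\Lambda(t'-t)$ for all $t,t'\ge t_1$. Here $\Lambda(s)=C(1+|s|)^N$ in case (a). In case (b), $\Lambda(s)=Ce^{-\lambda s+\varepsilon|s|}$, with $\varepsilon>0$ as small as we wish.

Put $\Lambda^*(a,b)=\max_{[-b,a]}\Lambda$. For all $t\ge t_1$,
$$|R_t(a,b)/r(t)|\le C(1+a)(1+b)\Lambda^*(a,b).$$
If $b\le t-t_1$, this follows from (4). Otherwise it follows from (3) and $0<|r(t_1)|\le\Lambda^*(a,b)|r(t)|$.

By Lemma 1 and Hölder's inequality, the random variable in (5), divided by $r(t)$, is bounded in $L^q$ for some $q>1$, uniformly in $t\ge t_1$ and $\rho$. In case (b) this uses $\lambda<\vartheta$. By (6) and asymptotic independence, its expectation converges to the stated limit for each $\rho$. Bounded convergence in $\rho$ finishes the proof.

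**Proof of (c).** For $0<\nu<\vartheta$, (3) and (4) give
$$|R_t(a,b)|\le C(1+a)(1+b)e^{-\nu(t-b)}.$$
By (5), Lemma 1 and Hölder's inequality, the covariance is $O(e^{-\nu t})$.

For the lower bound, convexity of $v$ implies that any two forward increments of $X$ are nonnegatively correlated. Hence $R_t$ is nonnegative and nondecreasing in both arguments, and $R_t(1,t+1)\ge v(1)$. By (5),
$$\operatorname{Cov}(Q(0),Q(t))\ge v(1)\inf_\rho P\big(\tau(0)\ge1,\ \tau^\rho(t)\ge t+1\big).$$

In the discretization of Lemma 2, the event that a maximizer exceeds a given number is increasing in the grid increments. The grid increments of $X$ and $X^\rho$ together have nonnegative covariances. By Pitt's theorem [19], increasing events of such a Gaussian vector are nonnegatively correlated. Passing to the limit, the last probability is at least $P(\tau>1)P(\tau>t+1)$. By Lemma 1, this is at least $e^{-\vartheta t-o(t)}$. ∎

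**Proof of Corollary 1.** The function $c\mapsto Q(0)$ is convex. It has derivative $-\tau$ wherever the maximizer is unique. Dominated convergence gives $E\tau=-\partial_cE_cQ$. By self-similarity,
$$P_c(Q>x)=P_1\big(Q>c^{H/(1-H)}x\big).\tag{7}$$
Therefore
$$E\tau=\chi_1(Q)=\frac{H\,EQ}{(1-H)c}.$$
Now apply Theorem 1(a). ∎

## 3. Two distant windows of fractional Brownian motion

From now on $X$ is fBm with $H\ne1/2$. Let $\mathcal H$ be the completion of the compactly supported step functions under the norm
$$\|\phi\|^2=\operatorname{Var}X(\phi)=c_H\int|\hat\phi(\omega)|^2|\omega|^{1-2H}d\omega,\qquad X(\phi)=\int\phi\,dX.$$
Let $\mathcal H_L$ be the closed span of the step functions supported in $[-L,L]$, and put $U_t\phi=\phi(\cdot-t)$.

We write $I_k$ for the multiple Wiener integral of order $k$, so that $\|I_k(f)\|_2\le\sqrt{k!}\,\|f\|$. We use hypercontractivity in the form $\|G\|_q\le(q-1)^{k/2}\|G\|_2$, valid for $q\ge2$ and $G$ in the $k$th chaos. See [16] for these facts.

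**Lemma 3.** There is $e_L\in\mathcal H_L$ with $\|e_L\|^2\le CL^\beta$ such that $\langle e_L,\phi\rangle=\int\phi$ for step functions $\phi$ supported in $[-L,L]$.

For $t\ge4L$, there is $K\in\mathcal H_L\otimes\mathcal H_L$ such that $\langle\phi,U_t\psi\rangle=\langle K,\phi\otimes\psi\rangle$ for all $\phi,\psi\in\mathcal H_L$. Put $K_0=r(t)\,e_L\otimes e_L$ and $\delta=C_0(L/t)^\beta$. For a suitable $C_0=C_0(H)$,
$$\|K\|\le\delta,\qquad\|K_0\|\le\delta,\qquad\|K-K_0\|\le\delta L/t.$$

*Proof.* Extend $x^j$ from $[-1,1]$ to a continuous function $g_j$ that is linear on $[-2,-1]$ and $[1,2]$ and vanishes outside $[-2,2]$. Then $\|g_j\|_{L^1}\le4$ and $\|g_j'\|_{L^2}\le C(j+1)$. It follows that
$$\int|\hat g_j(\omega)|^2|\omega|^{2H-1}d\omega\le C(j+1)^2.$$
Parseval's identity and Cauchy–Schwarz give $|\int\phi(x)x^jdx|\le C(j+1)\|\phi\|$ for $\phi$ supported in $[-1,1]$.

By self-similarity, the functional $\phi\mapsto\int\phi(x)x^jdx$ is represented on $\mathcal H_L$ by a vector $e_{L,j}$ with
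$$\|e_{L,j}\|\le C(j+1)L^{j+\beta/2}.$$
Take $e_L=e_{L,0}$.

For step functions supported in $[-L,L]$ and $t\ge4L$,
$$\langle\phi,U_t\psi\rangle=\iint\phi(x)\psi(y)\,r(t+y-x)\,dx\,dy.$$
On $[-L,L]^2$ we have the uniformly convergent expansion
$$r(t+y-x)=r(t)\sum_{i\ge0}\binom{-\beta}{i}\Big(\frac{y-x}{t}\Big)^i.$$
The kernel $(y-x)^i$ is represented by $\sum_j\binom ij(-1)^je_{L,j}\otimes e_{L,i-j}$, whose norm is at most $C(i+1)^2(2L)^iL^\beta$. Also $|\binom{-\beta}i|\le i+1$, because $\beta<2$. The term $i=0$ is $K_0$. The remaining terms have total norm at most
$$C(L/t)^\beta\sum_{i\ge1}(i+1)^3(2L/t)^i\le C(L/t)^{\beta+1}.\qquad∎$$

Put $W=X(e_L)$ and
$$h_k=I_k(e_L^{\otimes k})=\|e_L\|^k\,\mathrm{He}_k(W/\|e_L\|).$$
Since $\operatorname{Cov}(X(s),W)=s$ for $|s|\le L$, the Cameron–Martin formula gives
$$\frac{dP_{c-a}}{dP_c}\Big|_{\mathcal F_L}=e^{aW-a^2\|e_L\|^2/2}=\sum_{k\ge0}\frac{a^k}{k!}h_k,\tag{8}$$
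with convergence in $L^2$. Thus, for $F\in L^2(\mathcal F_L)$,
$$\chi_k(F)=E[Fh_k],\qquad|\chi_k(F)|\le C_kL^{k\beta/2}\|F\|_2.\tag{9}$$
The constants $C_k$ do not depend on $c$.

Let $Q^L(s)=\sup_{-L\le s'\le s}(Z(s)-Z(s'))$ be the queue started empty at time $-L$. On $[0,\infty)$ we have $0\le Q^L\le Q$, and $Q^L=Q$ if $\tau(0)\le L$.

**Lemma 4.** If $\Phi$ is measurable and $|\Phi(x)|\le C(1+\|x\|_\infty)^N$, then $\Phi(Q|_{[0,w]})$ is an observable. For every observable $F$, the function $c'\mapsto E_{c'}F$ is smooth near $c$, and $\chi_k(F)=\lim_L\chi_k(F_L)$.

*Proof.* For the first claim, take $F_L=\Phi(Q^L|_{[0,w]})$ if $L>w$, and $F_L=0$ otherwise. Apply (1), (2) and Hölder's inequality.

For the second claim, write $F=\sum_{L\ge1}\Delta_LF$, where $\Delta_LF=F_L-F_{L-1}$. By (9), the series $\sum_LE_{c'}\Delta_LF$ and all its termwise derivatives converge uniformly on $[c/2,2c]$. ∎

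The following version of Mehler's expansion is the main estimate.

**Proposition 5.** Suppose that $q\ge2$, $t\ge4L$ and $q\delta\le1/2$. On $\mathcal F_L\otimes\mathcal F_L$, the law of $(Z,\theta_tZ)$ has a density $D$ with respect to $P\otimes P$. For every integer $n\ge0$,
$$\Big\|D-\sum_{k=0}^n\frac{r(t)^k}{k!}h_k\otimes h_k\Big\|_{L^q(P\otimes P)}\le4q\delta\,\frac Lt+2(q\delta)^{n+1}.\tag{10}$$

*Proof.* The map $T_k=(I_k\otimes I_k)/k!$ has norm at most one from $\mathcal H_L^{\otimes k}\otimes\mathcal H_L^{\otimes k}$ into the chaos of order $2k$ of $P\otimes P$. Regard $K^{\otimes k}$ as an element of its domain by grouping the first factors and the second factors. Since $\|K\|<1$, the series $D=\sum_{k\ge0}T_kK^{\otimes k}$ converges in $L^2$.

For symmetric $f,g\in\mathcal H_L^{\otimes k}$,
$$\int D\cdot\big(I_k(f)\otimes I_k(g)\big)\,d(P\otimes P)=k!\,\langle K^{\otimes k},f\otimes g\rangle=E[I_k(f)\cdot I_k(g)\circ\theta_t].$$
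For integrals of different orders, the first and last expressions both vanish. By chaos expansion, they agree for all pairs of functions in $L^2(\mathcal F_L)$. Hence $D$ is the density.

Next, $T_kK_0^{\otimes k}=r(t)^kh_k\otimes h_k/k!$, and Lemma 3 gives $\|K^{\otimes k}-K_0^{\otimes k}\|\le k\delta^kL/t$. By hypercontractivity,
$$\|T_k(K^{\otimes k}-K_0^{\otimes k})\|_q\le k(q\delta)^kL/t,\qquad\|T_kK_0^{\otimes k}\|_q\le(q\delta)^k.$$
Sum the first bound over $k\ge1$ and the second over $k>n$. ∎

## 4. Proof of Theorem 2

Take $q=2$ and $n=\lceil1/\beta\rceil$, so that $1\le n\beta<1+\beta$. There is a constant $C_1$ such that Proposition 5 applies whenever $t\ge C_1L$. The right side of (10) is then at most $C(L/t)^{\beta+1}$.

**(a)** For $F,G\in L^2(\mathcal F_L)$ and all $t>0$,
$$\Big|\operatorname{Cov}(F,G\circ\theta_t)-\sum_{k=1}^n\frac{r(t)^k}{k!}\chi_k(F)\chi_k(G)\Big|\le C\Big(\frac Lt\Big)^{\beta+1}\|F\|_2\|G\|_2.\tag{11}$$
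For $t\ge C_1L$, this follows from (10). For $t<C_1L$, it follows from (9), which bounds each term on the left by $C(L/t)^{k\beta}\|F\|_2\|G\|_2$ for some $0\le k\le n$.

For general observables, apply (11) to each pair $\Delta_iF,\Delta_jG$ with $L=\max(i,j)$. The errors are summable, since
$$\sum_{i,j}\max(i,j)^{\beta+1}\|\Delta_iF\|_2\|\Delta_jG\|_2<\infty.$$
As $\beta+1=3-2H$, this proves (a).

**(b)** For integers $L\ge L_0:=\lceil w\rceil+1$, let $\pi_L=Q^L|_{[0,w]}$. Let $\mu_{k,L}$ be the image under $\pi_L$ of the signed measure $h_kP$, where $h_k$ is formed from the window $[-L,L]$. For $L>L_0$, (9) shows that $\mu_{k,L-1}$ is the image of this same measure under $\pi_{L-1}$.

The two maps agree outside a set of probability at most $\epsilon_L^2$, where $\epsilon_L=P(\tau>L-1)^{1/2}$. By Cauchy–Schwarz,
$$\|\mu_{k,L}-\mu_{k,L-1}\|_{TV}\le C_kL^{k\beta/2}\epsilon_L.$$
By (1), $\mu_{k,L}$ converges in total variation faster than any power of $1/L$. By Lemma 4, its limit is $\mu_k$.

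Now put
$$\mathcal R_L=\operatorname{Law}(\pi_L,\pi_L\circ\theta_t)-\sum_{k=0}^n\frac{r(t)^k}{k!}\mu_{k,L}\otimes\mu_{k,L}.$$
For $L_0<L\le t/C_1$, both $\mathcal R_L$ and $\mathcal R_{L-1}$ are images of the signed measure whose density appears in (10). The corresponding maps agree outside a set of $P\otimes P$-measure at most $2\epsilon_L^2$. Hence
$$\|\mathcal R_L-\mathcal R_{L-1}\|_{TV}\le C(L/t)^{\beta+1}\epsilon_L,\qquad\|\mathcal R_{L_0}\|_{TV}\le Ct^{-\beta-1}.$$
Summing gives $\|\mathcal R_{\lfloor t/C_1\rfloor}\|_{TV}=O(t^{-\beta-1})$. Removing the truncation at $L=\lfloor t/C_1\rfloor$ costs less than any power of $1/t$.

**(c)** By Lemma 4, $P_c(Q>x)$ is smooth in $c>0$. By (7), $Q$ has a smooth density $p$ on $(0,\infty)$, and
$$\chi_1(\mathbf 1\{Q>x\})=\frac{H}{(1-H)c}\,xp(x).$$

It remains to check that $p>0$. For $x>0$, the event $\{Q\le x\}$ contains
$$\Big\{\sup_{s\ge0}|Y(s)|/(1+s)\le\min(x,c)\Big\}.$$
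This is a ball about the origin for a centered Gaussian measure on a separable Banach space, so it has positive probability.

Since $Q$ is a convex function of the path and Gaussian measures are log-concave, $\log P(Q\le x)$ is concave in $x$. It increases to $0$ without reaching $0$. Its derivative is therefore strictly positive, and (c) follows from (a). ∎

**Every index $m$ occurs.** Take $w=0$. By (7), $\int_{(0,\infty)}x^{i\omega}\mu_k(dx)$ equals $E[Q^{i\omega};Q>0]$ times a polynomial in $\omega$ of degree exactly $k$. The measures $\mu_k$ are therefore linearly independent. So $\chi_1,\dots,\chi_m$ can be prescribed arbitrarily by a bounded function of $Q(0)$.

## 5. Proof of Theorem 3

Write $S_NG=\sum_{0\le j<N}G\circ\theta_j$. We use the following dyadic maximal inequality. If $\|S_NG\|_2\le CN^\eta$ for all $N$, with $\eta\ge1/2$, then
$$\Big\|\max_{N\le2^i}|S_NG|\Big\|_2\le\sum_{l=0}^i2^{(i-l)/2}\,C2^{l\eta}\le C(i+1)2^{i\eta}.$$
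Chebyshev's inequality and the Borel–Cantelli lemma then give
$$S_NG=O(N^\eta\log^2N)\quad\text{a.s.}\tag{12}$$

**Step 1: removing the long-memory terms.** Regard $X(s)=Z(s)+cs$ as a fixed function of $Z$, with $c$ frozen. For step functions $\phi_i$, (9) gives
$$\chi_j\big(I_k(\phi_1\otimes\dots\otimes\phi_k)\big)=\mathbf 1\{j=k\}\,k!\prod_{i=1}^k\int\phi_i.\tag{13}$$
Define
$$\Pi G=G-\sum_{k=0}^d\frac{\chi_k(G)}{k!}\mathrm{He}_k(\xi_0).$$
By (13), $\chi_k(\Pi G)=0$ for $k\le d$.

Let $G,G'\in L^2(\mathcal F_L)$ with $L\ge1$. Since $d\beta\le1$, (9) gives $\|\Pi G\|_2\le CL^{1/2}\|G\|_2$. Since $n\le d+1$, (9) and (11) give, for $j\ge L$,
$$|\operatorname{Cov}(\Pi G,\Pi G'\circ\theta_j)|\le C(L/j)^{\beta'}\|\Pi G\|_2\|\Pi G'\|_2,\tag{14}$$
where $\beta'=\min(\beta+1,(d+1)\beta)>1$. Using Cauchy–Schwarz for $j<L$ and summing, we obtain
$$\|S_N\Pi G\|_2\le CL\sqrt N\,\|G\|_2.\tag{15}$$

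**Step 2: the almost sure bound.** The function $\tilde F=\int_0^1F\circ\theta_s\,ds$ is an observable with the same responses as $F$. For integers $N$, we have $\mathcal E(N)=S_N\Pi\tilde F$. Applying (15) to each $\Delta_L\tilde F$ gives $\|\mathcal E(N)\|_2\le C\sqrt N$, so (12) applies with $\eta=1/2$.

For $N\le T<N+1$,
$$|\mathcal E(T)-\mathcal E(N)|\le\int_N^{N+1}|F\circ\theta_s-EF|\,ds.$$
The right sides are identically distributed and square integrable. They are therefore $o(\sqrt N)$ almost surely.

**Step 3: the central limit theorem for polynomials.** We use two standard results.

- *Nualart–Peccati* [17; 16, Theorem 5.2.7]. Let $f_N$ be symmetric kernels of order $k$. If the variances of $I_k(f_N)$ converge and the contractions $f_N\otimes_lf_N$ tend to zero for $1\le l<k$, then $I_k(f_N)$ is asymptotically normal.
- *Peccati–Tudor* [16, Theorem 6.2.3]. A vector of multiple integrals of fixed orders, with convergent covariance matrix and asymptotically normal components, is jointly asymptotically normal.

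Let $G$ be a polynomial in finitely many increments. Every step function is a multiple of $\mathbf 1_{[0,1]}$ plus a step function with integral zero. By (13), $\Pi G$ is therefore a finite linear combination of terms of two kinds, each fixed by $\Pi$:

1. $\mathrm{He}_k(\xi_0)$ with $k\beta>1$;
2. $I_k(\phi_1\otimes\dots\otimes\phi_k)$ with $\int\phi_1=0$.

By (14), all covariances between translates of these terms are summable. For a term of the first kind, $N^{-1/2}S_N$ is asymptotically normal by the Breuer–Major theorem [3].

For a term of the second kind, we check the contractions. Put $a(j)=(1+|j|)^{-\beta-1}$ and $b(j)=(1+|j|)^{-\beta}$. Lemma 3 gives $|\langle\phi_i,U_j\phi_{i'}\rangle|\le Cb(j)$. If $i=1$ or $i'=1$, the contribution of $K_0$ vanishes, and the bound improves to $Ca(j)$.

Let $f_N$ be the symmetrized kernel of the normalized sum, and let $1\le l<k$. Then $\|f_N\otimes_lf_N\|^2$ is a finite linear combination of expressions
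$$N^{-2}\sum_{0\le j_1,j_2,j_3,j_4<N}\ \prod\,\langle U_{j_s}\phi_i,U_{j_{s+1}}\phi_{i'}\rangle,$$
with $s$ read modulo $4$. The four sides of this cycle carry $l,k-l,l,k-l$ factors. At each vertex, every $\phi_i$ occurs once.

The sides that carry a copy of $\phi_1$ thus cover all four vertices, so they include two opposite sides. Use the bound $a$ on these two sides and the bound $b$ on a third. The expression is at most
$$CN^{-1}\Big(\sum_ja(j)\Big)^2\sum_{|j|\le N}b(j)\longrightarrow0.$$

Now apply the Peccati–Tudor theorem to the sums of all these terms over disjoint blocks with lengths proportional to $N$. By summability, the normalized covariances converge, and those between different blocks tend to zero. Hence $N^{-1/2}S_{\lfloor N\cdot\rfloor}\Pi G$ converges in finite-dimensional distributions to a multiple of Brownian motion.

**Step 4: approximation.** Polynomials in the increments are dense in $L^2(\mathcal F_L)$. Truncate the series $\sum_L\Delta_L\tilde F$, and approximate the partial sum by a polynomial $G$. By (15), we can make
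$$\sup_NN^{-1/2}\|S_N\Pi(\tilde F-G)\|_2$$
arbitrarily small. The convergence therefore extends to $\tilde F$, with $\sigma_F^2=\lim_NN^{-1}\|S_N\Pi\tilde F\|_2^2$. ∎

**Proof of Corollary 2.** Suppose first that $H>1/2$. Choose $\eta$ with $\max(1/2,2H-1)<\eta<H$. For $k\ge2$,
$$\operatorname{Var}V_k(N)\le C_kN\sum_{j\le N}(1+j)^{-2\beta}\le C_kN^{2\eta}.$$
By (12) and Theorem 3, almost surely
$$\int_0^T(Q(t)-EQ)\,dt=\chi_1(Q)\,X(\lfloor T\rfloor)+O(T^\eta\log^2T).$$
The claim follows from the law of the iterated logarithm for fBm [18], which states that $\limsup X(T)/(T^H\sqrt{2\log\log T})=1$ a.s.

Now suppose that $H<1/2$, so that $d=0$. We must show that $\sigma_Q>0$. The function $\tilde F=\int_0^1Q(s)\,ds$ is convex in the path. Let $I_2(f_2)$, with $f_2$ symmetric, be its second chaos component.

For a unit vector $\phi\in\mathcal H$, put $\zeta=X(\phi)$. Then $E[\tilde F\mid\zeta]=\psi(\zeta)$ with $\psi$ convex. Gaussian integration by parts gives
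$$2\langle f_2,\phi\otimes\phi\rangle=E[\psi(\zeta)(\zeta^2-1)]=\frac1{\sqrt{2\pi}}\int e^{-x^2/2}\,\psi''(dx)\ge0.$$
Thus $f_2$ is positive semidefinite as an operator.

Take $\zeta$ to be a positive multiple of $\int_0^1(X(s)-X(s-1))\,ds$. Then $\psi(x)\ge\max(0,ax-c)$ for some $a>0$. So $\psi$ is not affine, and $f_2\ne0$.

Positive semidefinite operators have nonnegative Hilbert–Schmidt inner products. Therefore
$$\operatorname{Var}(S_N\tilde F)\ge2\Big\|\sum_{j<N}U_j^{\otimes2}f_2\Big\|^2\ge2N\|f_2\|^2.\qquad∎$$

## 6. Proof of Theorem 4

The tail asymptotics of [12] imply that, for every $c>0$,
$$\lim_{u\to\infty}u^{-\beta}\log P_c(Q>u)=-J(c),\qquad J(c)=\frac{c^{2H}}{2H^{2H}(1-H)^{2-2H}}.$$
The same limit holds for $P_c(A_u)$. This follows from (2) and a union bound, since the last term of (2) has a Gaussian tail and $\beta<2$. Note that $J'(c)=\ell$.

For integers $L\ge u$, let $A^L=\{\sup_{[0,w_u]}Q^L>u\}\in\mathcal F_L$. With $\kappa$ as in the uniform version of (1), choose $M\ge1$ such that $\kappa M^\beta\ge8J(2c)$. Then, for large $u$, all $L\ge Mu$ and all $c'\in[c/2,2c]$,
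$$P_{c'}(A_u\triangle A^L)\le Ce^{-\kappa L^\beta}\le e^{-\kappa L^\beta/2}\,P_{c'}(A_u)^3.\tag{16}$$

**Step 1: the responses of an overflow.** We claim that for each $k$, uniformly in $L\ge Mu$,
$$\chi_k(\mathbf 1_{A^L})/P(A^L)\sim(\ell u^\beta)^k.\tag{17}$$

First take $L=L_1:=\lceil Mu\rceil$, so that $\|e_L\|^2\le Cu^\beta$. For fixed $a$ with $|a|\le c/2$, (8) and (16) give
$$E[e^{aW}\mid A^L]=e^{a^2\|e_L\|^2/2}\,\frac{P_{c-a}(A^L)}{P_c(A^L)}\le\exp\{(a\ell+Ca^2+o(1))u^\beta\}.$$
Given $\eta>0$, apply this with $\pm a$ for a small enough $a>0$. It yields
$$E\big[\exp\{au^\beta(|u^{-\beta}W-\ell|-\eta)\}\,\big|\,A^L\big]\to0.$$
Hence, conditionally on $A^L$, the variable $u^{-\beta}W$ converges to $\ell$ with all moments.

The difference $h_k-W^k$ is a linear combination of terms $\|e_L\|^{2i}W^{k-2i}$ with $i\ge1$. Their conditional means are $O(u^{(k-1)\beta})$. By (9), this proves (17) for $L=L_1$.

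For larger $L$, (9) and (16) give
$$|\chi_k(\mathbf 1_{A^L})-\chi_k(\mathbf 1_{A^{L_1}})|\le C_kP(A_u)^{3/2}\sum_{j\ge L_1}j^{k\beta/2}e^{-\kappa j^\beta/4}=o(P(A_u)).$$
This proves (17).

**Step 2: the joint probability.** Put $z=r(t)\ell^2u^{2\beta}$, which is the right side in Theorem 4. It is bounded for $t\ge\varepsilon u^2$. All estimates below are uniform in such $t$. Choose
$$L=\lceil Mu+t^{1/4}\rceil,\qquad q=\eta u^\beta.$$
Then $uL\le L^2\le Ct$. For a small fixed $\eta>0$, we therefore have $q\delta=\eta C_0(uL/t)^\beta\le1/2$. Proposition 5 applies for all large $u$.

The quantities on the right of (10) satisfy
$$q\delta\,\frac Lt\le C|z|\,\frac{L^{\beta+1}}{u^\beta t}\le C|z|\Big(\frac ut+t^{-1/4}\Big)=o(|z|),$$
$$(q\delta)^2\le C|z|\,(L^2/t)^\beta\le C|z|.$$
Our choice of $q$ also makes $P(A^L)^{-2/q}$ bounded.

Integrate the expansion in (10) over $A^L\times A^L$, and use Hölder's inequality and (9). For every $n\ge1$,
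$$\Big|\frac{P(A^L\cap\theta_t^{-1}A^L)}{P(A^L)^2}-\sum_{k=0}^n\frac{r(t)^k}{k!}\Big(\frac{\chi_k(\mathbf 1_{A^L})}{P(A^L)}\Big)^2\Big|\le\big(o(1)+C2^{-n}\big)|z|,$$
where $C$ does not depend on $n$. By (17), the sum equals $\sum_{k\le n}z^k/k!+o(|z|)$. Letting first $u\to\infty$ and then $n\to\infty$ shows that the ratio on the left is $e^z+o(|z|)$.

By (16), replacing $A^L$ with $A_u$ changes this ratio by $O(e^{-\kappa t^{\beta/4}/2})$, which is $o(|z|)$. Since $z$ is bounded, taking logarithms gives $z(1+o(1))$. ∎

## References

1. J. Abate, W. Whitt, The correlation functions of RBM and M/M/1, *Stoch. Models* 4 (1988), 315–359.
2. N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
3. P. Breuer, P. Major, Central limit theorems for non-linear functionals of Gaussian fields, *J. Multivariate Anal.* 13 (1983), 425–441.
4. S. Chatterjee, *Superconcentration and Related Topics*, Springer, 2014.
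5. K. Dębicki, A. Es-Saghouani, M. Mandjes, Transient characteristics of Gaussian queues, *Queueing Syst.* 62 (2009), 383–409.
6. K. Dębicki, E. Hashorva, P. Liu, Sojourns of fractional Brownian motion queues: transient asymptotics, arXiv:2308.15662.
7. K. Dębicki, K. M. Kosiński, An Erdős–Révész type law of the iterated logarithm for reflected fractional Brownian motion, arXiv:1612.09229.
8. K. Dębicki, M. Mandjes, Open problems in Gaussian fluid queueing theory, *Queueing Syst.* 68 (2011), 267–273.
9. R. Dobrushin, P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, *Z. Wahrsch. Verw. Gebiete* 50 (1979), 27–52.
10. A. Es-Saghouani, M. Mandjes, On the dependence structure of Gaussian queues, *Stoch. Models* 25 (2009), 221–247.
11. H.-C. Ho, T. Hsing, Limit theorems for functionals of moving averages, *Ann. Probab.* 25 (1997), 1636–1669.
12. J. Hüsler, V. Piterbarg, Extremes of a certain class of Gaussian processes, *Stochastic Process. Appl.* 83 (1999), 257–271.
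13. J. Kim, D. Pollard, Cube root asymptotics, *Ann. Statist.* 18 (1990), 191–219.
14. K. M. Kosiński, P. Liu, Sample path properties of reflected Gaussian processes, arXiv preprint, November 2017.
15. M. Mandjes, I. Norros, P. Glynn, On convergence to stationarity of fractional Brownian storage, *Ann. Appl. Probab.* 19 (2009), 1385–1403.
16. I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
17. D. Nualart, G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, *Ann. Probab.* 33 (2005), 177–193.
18. S. Orey, Growth rate of certain Gaussian processes, *Proc. Sixth Berkeley Symp.*, Vol. II (1972), 443–451.
19. L. Pitt, Positively correlated normal variables are associated, *Ann. Probab.* 10 (1982), 496–499.
20. M. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, *Z. Wahrsch. Verw. Gebiete* 50 (1979), 53–83.
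21. A. Zeevi, P. Glynn, On the maximum workload of a queue fed by fractional Brownian motion, *Ann. Appl. Probab.* 10 (2000), 1084–1099.
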